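\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\SC}{\mathbb{S}_{C_2}}
\newcommand{\HC}{H_{C_2}}
\newcommand{\Hcl}{H_{\textup{cl}}}
\newcommand{\rel}{\rightsquigarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\im}{im}

\title[A short comparison of $C_2$-equivariant Adams spectral sequences]{A short comparison of the genuine and Borel $C_2$-equivariant Adams spectral sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma showed that the Borel $C_2$-equivariant Adams $E_2$-term for the sphere arises from the genuine one by raising the filtration of the negative cone and cancelling certain $d_2$ differentials, and that the later differentials correspond. We give a short proof, which uses only the Hu--Kriz formulas for the dual Steenrod algebra and elementary homological algebra. The same argument expresses the Borel spectral sequence through classical Adams spectral sequences.
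\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}
We work at the prime $2$, and all abutments are understood to be $2$-completed.

The $C_2$-equivariant sphere has a genuine Adams spectral sequence (\cite{hk})
\[E_2^{C_2}=\Ext_{\R}\oplus\Ext_{NC}\implies\pi^{C_2}_{*,*}\SC,\]
whose $E_2$-term has a positive cone part and a negative cone part (\cite{ghir}), and a Borel Adams spectral sequence (\cite{gre})
\[E_2^h\implies\pi^{C_2}_{*,*}(\SC)^h.\]
The main theorem of Ma's article \cite[Thm.~6.2]{ma} is an isomorphism
\[\left(E_2^h\right)^{s,t,w}\cong H\left(\Ext_{\R}^{s,t,w}\oplus\Ext_{NC}^{s-1,t-1,w},\delta\right),\]
where $\delta$ is the component of the genuine $d_2$ going from the negative cone to the positive cone. It is accompanied by three theorems which follow a negative cone class through the later pages \cite[Thms.~6.3--6.5]{ma}. These results have since been used to compute equivariant Hurewicz images \cite{hur}. We will prove all four.

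The proof in \cite{ma} realizes the two cones by $\R$-motivic spectra, using the Segal conjecture and the work of Behrens--Shah \cite{bs}. It shows that the cofiber of the map from the genuine tower to the Borel tower has trivial $E_2$-term, and obtains the isomorphism from an algebraic connecting homomorphism. The main effort then goes into relating that homomorphism to Adams differentials. This is done with an $\infty$-categorical $4\times4$ lemma \cite[\S5]{ma}, which enters the proof of each of the four theorems.

We keep Ma's idea of showing that the cofiber has trivial $E_2$-term, but we define the correspondence differently. Homotopy completion kills a negative cone class on the $E_1$-page, so it moves the class up by one filtration, and we take the class found there. With this definition the statements about differentials are instances of naturality, and bijectivity is read off from exact sequences. Neither motivic homotopy theory, nor the Segal conjecture, nor the $4\times4$ lemma is used.

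Section \ref{sec-background} recalls the spectral sequence of a tower and the formulas of Hu--Kriz.

In Section \ref{sec-vanishing}, we will prove the vanishing statement directly from these formulas (cf.\ Lemma \ref{vanishing}). As in \cite[Lem.~6.1]{ma}, which follows Dugger--Isaksen \cite[\S4]{di}, it comes down to the translation $u\mapsto u+x$. A filtration takes the place of the change of rings and the splitting of completed Hopf algebroids used there. Our last step, periodicity followed by a limit, is in the spirit of \cite{ldma}. A limit argument of the same kind concludes Nikolaus's recent proof of the Segal conjecture \cite{nik}.

In Section \ref{sec-lemma}, we will construct the correspondence for any map of towers whose cofiber has trivial $E_2$-term (cf.\ Lemma \ref{comparison}). The closest earlier results are the $d_2$ formula of Bruner--Rognes \cite[Thm.~1.1]{br} and the generalized geometric boundary theorem \cite[Lem.~A.4.1]{beh}, \cite{gbt}, which concern arbitrary cofiber sequences. We do not need them, because we use the vanishing from the start.

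In Section \ref{sec-genuine}, we will deduce the main theorem (cf.\ Theorem \ref{main}) and its companions (cf.\ Theorem \ref{diffs} and Theorem \ref{detect}). We will also check that our correspondence agrees with Ma's.

In Section \ref{sec-classical}, we will apply the same lemmas to the classical Adams tower. This recovers the classical description of the Borel spectral sequence in \cite[Thms.~4.1, 4.2]{ma} (cf.\ Theorem \ref{classical}).

\vskip.1in
\noindent\textbf{Notation:}
\begin{itemize}
\item $\Hcl$ and $\HC$ denote the Eilenberg--MacLane spectra of $\F$ and of the constant Mackey functor $\underline{\F}$. A bar denotes the fiber of the unit.
\item $X^h=\Map((EC_2)_+,X)$ denotes the homotopy completion of a $C_2$-spectrum $X$, and $\Phi X$ denotes its geometric fixed points.
\item The \emph{weight $w$ part} of $X$ is the spectrum $\Map(S^{w\sigma},X)^{C_2}$, with $\sigma$ the sign representation. Its $(t-w)$th homotopy group is written $\pi_{t,w}X$, and we call $t$ the topological degree.
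\item $a\in\pi_{-1,-1}\SC$ is the class of $S^0\to S^\sigma$. It acts invertibly on any $C_2$-spectrum whose underlying spectrum is contractible.
\item An element of degree $(s,t,w)$ has filtration $s$ and contributes to $\pi_{t-s,w}$.
\end{itemize}

\section{Background}\label{sec-background}
\subsection{Towers}\hfill

A \emph{tower} $X$ is a diagram of spectra $\cdots\to X^{s+1}\to X^s\to\cdots$ which is constant for $s\le0$. For $s\le k$, put $X^{[s,k)}=X^s/X^k$, so that $E_1^s(X)=\pi_*X^{[s,s+1)}$. The \emph{leading term} of an element of $\pi_*X^s$ or $\pi_*X^{[s,k)}$ is its image in $E_1^s(X)$. The following facts restate the construction of the spectral sequence. Let $x\in E_1^s(X)$.
\begin{itemize}
\item We have $d_r[x]=[x']$ if and only if $x$ is the leading term of some element $\alpha\in\pi_*X^{[s,s+r)}$ whose boundary $\partial\alpha\in\pi_{*-1}X^{s+r}$ has leading term $x'$. In particular, $x$ is a $d_1$-cycle if and only if it lifts to $\pi_*X^{[s,s+2)}$.
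\item The element $x$ represents zero in $E_r$ if and only if it maps to zero in $\pi_*X^{[s-r+1,s+1)}$. In particular, $x$ is a $d_1$-boundary if and only if it maps to zero in $\pi_*X^{[s-1,s+1)}$.
\end{itemize}
We say that $x$ \emph{detects} $\hat x\in\pi_*X^0$ if $x$ is the leading term of a lift of $\hat x$ to $\pi_*X^s$ and is nonzero on every page.

Towers of $C_2$-spectra will be treated one weight at a time. The layers of our Adams towers are already $2$-complete, so completing a tower does not change its spectral sequence. We complete only when speaking of detection.

\subsection{The genuine and Borel $E_1$-terms}\label{subsec-hk}\hfill

We use the following computations of Hu--Kriz \cite[\S6]{hk} (see also \cite[\S2]{ghir}). The coefficients are
\[\pi_{*,*}\HC=\F[u,a]\oplus NC,\qquad\pi_{*,*}(\HC)^h=\F[u^{\pm},a],\]
where $|u|=(0,-1)$. The negative cone $NC$ is $a$-power torsion and lies in topological degrees $\ge0$. Homotopy completion is the inclusion on $\F[u,a]$ and is zero on $NC$. The dual Steenrod algebra $\pi_{*,*}(\HC\wedge\HC)$ is generated over $\pi_{*,*}\HC$ by elements $\xi_k$ ($k\ge1$) of degree $(2^{k+1}-2,2^k-1)$ and $\tau_k$ ($k\ge0$) of degree $(2^{k+1}-1,2^k-1)$. With $\xi_0=1$, its relations and structure maps are
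\begin{equation}\label{formulas}
\begin{gathered}
\tau_k^2=a\tau_{k+1}+(u+a\tau_0)\xi_{k+1},\qquad\eta_R(a)=a,\qquad\eta_R(u)=u+a\tau_0,\\
\Delta\xi_k=\sum_{l=0}^k\xi_{k-l}^{2^l}\otimes\xi_l,\qquad\Delta\tau_k=\tau_k\otimes1+\sum_{l=0}^k\xi_{k-l}^{2^l}\otimes\tau_l.
\end{gathered}
\end{equation}
It is free on the monomials in which every $\tau_k$ has exponent at most $1$.

The genuine and Borel spectral sequences $E_r^{C_2}$ and $E_r^h$ are those of the towers
\[G^s=\overline{\HC}^{\wedge s},\qquad B^s=(G^s)^h.\]
Let $j:G\to B$ be the completion map and let $T$ be its cofiber. As usual, the $E_1$-term of the image of $G$ under an exact functor is the normalized complex obtained by applying that functor, and then $\pi_{*,*}$, to the cosimplicial object $\HC^{\wedge(\bullet+1)}$.

Let $m$ run over the $n$-fold tensor products of basis monomials. Then $\HC^{\wedge(n+1)}$ is the wedge of the spectra $\Sigma^{|m|}\HC$. It is also their product, since their connectivities tend to infinity. As $(-)^h$ preserves products, we get
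\begin{align*}
\pi_{*,*}\HC^{\wedge(n+1)}&=\bigoplus_m\F[u,a]\,m\ \oplus\ \bigoplus_mNC\,m,\\
\pi_{*,*}\left(\HC^{\wedge(n+1)}\right)^h&=\prod_m\F[u^{\pm},a]\,m,
\end{align*}
where products are formed degreewise. In the first line, the first summand is a cosimplicial subring by \eqref{formulas}. It is the $\R$-motivic cobar complex, and $j$ is injective on it. The second summand is the kernel of $j$. The cohomology groups of these two summands are $\Ext_{\R}$ and $\Ext_{NC}$.

In the second line, the cosimplicial operators are $a$-linear ring maps. In a fixed degree, all but finitely many terms of a series are divisible by any given power of $a$. Hence the operators are computed term by term from \eqref{formulas}, with $(u+a\tau_0)^{-1}$ expanded in powers of $a$.

\section{A vanishing lemma}\label{sec-vanishing}
This section contains the only computation in the article. We will twice use the fact that the inverse limit of a sequence of acyclic complexes along surjective maps is acyclic.

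\begin{lem}\label{vanishing}
$E_2(T)=0$.
\end{lem}

\begin{proof}
Since $j$ is an underlying equivalence, $a$ acts invertibly on $T$, and it suffices to treat the degree $t=0$. The kernel of $j$ vanishes for $t=-1$, so for $t=0$ the cosimplicial group computing $E_2(T)$ is the cokernel $K$ of $j$. Multiply each $\xi_k$ and $\tau_k$ by the power of $a$ which brings it to degree $t=0$. This has the effect of setting $a=1$ in \eqref{formulas}. In a given weight, only finitely many $m$ can carry a non-negative power of $u$, and so
\[K^n=\prod_m\Theta\,m,\qquad\Theta=\F[u^\pm]/\F[u].\]

We first remove the $\xi$'s. Define the $\xi$-degree of $m$ by counting $2^l-1$ for each factor $\xi_l$, and let $K_k\subset K$ be the product over those $m$ of $\xi$-degree at least $k$. Let $V_k$ be the $\F$-span of those $m$ which have $\xi$-degree $k$ and contain no $\tau_l$. By the formula for $\Delta\xi_l$, this is a cosimplicial vector space, and each $V_k^n$ is finite dimensional. Every $m$ is uniquely a monomial in the $\xi$'s times a monomial in the $\tau$'s, and the cosimplicial operators are multiplicative. Therefore they preserve $K_k$, and multiplication is a cosimplicial isomorphism
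\[V_k\otimes L\cong K_k/K_{k+1},\qquad\text{where }L=K/K_1.\]
If $L$ is acyclic, then so is each $K_k/K_{k+1}$, by the Eilenberg--Zilber and K\"unneth theorems. Then so is each $K/K_k$, and so is $K=\varprojlim K/K_k$.

It remains to treat $L$. Modulo the $\xi$'s, the relations become $\tau_l=\tau_0^{2^l}$, so the basis monomials in the $\tau$'s are exactly the powers of $\tau_0$. Write $x_l$ for $\tau_0$ in the $l$th tensor factor. Then $L^n$ consists of the homogeneous power series $f(u;x_1,\dots,x_n)$ with coefficients in $\Theta$, and the cofaces send $f$ to
\[f(u+x_1;x_2,\dots,x_{n+1}),\qquad f(u;\dots,x_l+x_{l+1},\dots),\qquad f(u;x_1,\dots,x_n).\]
For $q$ a power of $2$, setting all $x_l^q$ equal to zero gives a quotient complex $L_q$, and $L=\varprojlim L_q$. The complex $L_q$ is the cobar complex of the Hopf algebra $D=\F[x]/(x^q)$, where $x$ is primitive, with coefficients in $\Theta$ under the coaction $f(u)\mapsto f(u+x)$. Since $(u+x)^q=u^q$, there is a decomposition of comodules
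\[\Theta=\bigoplus_{l\ge1}u^{-lq}\,\F\{1,u,\dots,u^{q-1}\},\]
and each summand is isomorphic to $D$ by $u^{-lq+k}\mapsto x^k$. The cohomology of $L_q$ therefore has as a basis the classes $u^{-lq}$, all of weight at least $q$. So in a fixed weight $L_q$ is acyclic for large $q$, and hence $L$ is acyclic.
\end{proof}

\section{A comparison lemma}\label{sec-lemma}
In this section,
\[G\xrightarrow{j}B\xrightarrow{i}T\xrightarrow{p}\Sigma G\]
is any cofiber sequence of towers with $E_2(T)=0$. We assume that $E_1(G)$ and $E_1(B)$ are $\F$-vector spaces, so that signs play no role. Let $N$, $P$, and $Q$ be the kernel, image, and cokernel of the chain map $j:E_1(G)\to E_1(B)$. Thus $N=\im p$ and $P=\ker i$.

\begin{defn}\label{relation}
For $z\in E_1^{s-1}(G)$ and $x\in E_1^s(B)$, write $z\rel x$ if $z$ is the leading term of some $\beta\in\pi_*G^{[s-1,s+1)}$ such that $j\beta$ is the image of $x$ in $\pi_*B^{[s-1,s+1)}$.
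\end{defn}

This is the familiar notion of an extension along $j$ which jumps one filtration (compare \cite{lwx}), taken on the $E_1$-page. The pairs $(z,x)$ with $z\rel x$ form a group under addition.

\begin{lem}\label{comparison}
The relation $\rel$ induces an isomorphism
\[\psi:H^{s-1}(N)\xrightarrow{\cong}H^s(Q),\qquad[z]\mapsto[x].\]
\end{lem}

\begin{proof}
An additive relation induces an isomorphism from its domain modulo its kernel to its image modulo its indeterminacy. We identify these four groups.

\emph{The domain consists of the cycles of $N$.} A lift $\beta$ of $z$ exists exactly when $d_1z=0$, and $j\beta$ comes from $E_1^s(B)$ exactly when its leading term $jz$ is zero.

\emph{The kernel consists of the boundaries of $N$.} We have $j\beta=0$ exactly when $\beta$ comes from $\pi_{*+1}T^{[s-1,s+1)}$. So $z\rel0$ exactly when $z=py$ for a cycle $y$ of $E_1(T)$. The cycles of $E_1(T)$ are its boundaries, so this says that $z\in d_1N$.

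\emph{The image consists of the representatives of cycles of $Q$.} The image of $x$ in $\pi_*B^{[s-1,s+1)}$ has the form $j\beta$ exactly when $ix$ maps to zero in $\pi_*T^{[s-1,s+1)}$, that is, when $ix$ is a boundary. The boundaries of $E_1(T)$ are its cycles, so this says that $d_1x\in P$.

\emph{The indeterminacy consists of the representatives of boundaries of $Q$.} The elements $\beta$ with leading term zero are those coming from $E_1^s(G)$, and the kernel of $E_1^s(B)\to\pi_*B^{[s-1,s+1)}$ is $\im d_1$. So $0\rel x$ exactly when $x\in P+\im d_1$.
\end{proof}

The next lemma is just the naturality of boundary maps. The same chase occurs inside the proofs of \cite[Thms.~6.3, 6.4]{ma}.

\begin{lem}\label{natural}
Let $z\in N^{s-1}$ and suppose that $d_r[z]=[z']$, where $r\ge2$. Then there is an $x$ with
\[z\rel x\qquad\text{and}\qquad d_{r-1}[x]=[jz'].\]
If $jz'=0$, then there is also an $x'$ with $z'\rel x'$ and $d_r[x]=[x']$.
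\end{lem}

\begin{proof}
Put $k=s+r-1$. Choose $\beta\in\pi_*G^{[s-1,k)}$ with leading term $z$ such that $\partial\beta$ has leading term $z'$. Since $jz=0$, the element $j\beta$ comes from some $\alpha\in\pi_*B^{[s,k)}$. Let $x$ be the leading term of $\alpha$. Then $z\rel x$, and $\partial\alpha=j\partial\beta$ has leading term $jz'$.

If $jz'=0$, then $\alpha$ lifts to some $\tilde\alpha\in\pi_*B^{[s,k+1)}$, and $\partial\tilde\alpha\in\pi_{*-1}B^{k+1}$ maps to $j\partial\beta\in\pi_{*-1}B^k$. Take $x'$ to be the leading term of $\partial\tilde\alpha$.
\end{proof}

The last lemma of this section serves only to show that certain classes are nonzero.

\begin{lem}\label{nonzero}
Let $z\rel x$ and $r\ge2$. If $x$ represents zero in $E_r(B)$, then $z$ represents zero in $E_r(G)$.
\end{lem}

\begin{proof}
We claim that $\pi_*T^{[k,s+1)}\to\pi_*T^{[k-1,s)}$ is zero for all $k\le s$. This is clear for $k=s$. For $k<s$, the leading term of $\theta\in\pi_*T^{[k,s+1)}$ is a cycle, and hence equals $d_1y$ for some $y$. Then $\theta-\partial y$ comes from $\pi_*T^{[k+1,s+1)}$, while $\partial y$ maps to zero in $\pi_*T^{k-1}$. The claim follows by downward induction.

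Now let $\beta$ be as in Definition \ref{relation}, and put $k=s-r+1$. By hypothesis $j\beta$ maps to zero in $\pi_*B^{[k,s+1)}$, so the image of $\beta$ in $\pi_*G^{[k,s+1)}$ has the form $p\theta$. By the claim, its further image in $\pi_*G^{[s-r,s)}$ is zero. This is also the image of $z$.
\end{proof}

\section{The genuine and Borel spectral sequences}\label{sec-genuine}
We return to the towers $G$ and $B$ of Section \ref{subsec-hk}. By Lemma \ref{vanishing}, the results of Section \ref{sec-lemma} apply in every weight, with $H^*(P)=\Ext_{\R}$ and $H^*(N)=\Ext_{NC}$. Define
\[\varphi:\left(E_2^h\right)^{s,t,w}\longrightarrow H^{s,t,w}(Q)\xrightarrow{\psi^{-1}}\Ext_{NC}^{s-1,t-1,w},\]
and let $\delta$ be the composite
\[\Ext_{NC}^{s-1,t-1,w}\hookrightarrow\left(E_2^{C_2}\right)^{s-1,t-1,w}\xrightarrow{d_2^{C_2}}\left(E_2^{C_2}\right)^{s+1,t,w}\twoheadrightarrow\Ext_{\R}^{s+1,t,w}.\]

\begin{thm}[{\cite[Thm.~6.2]{ma}}]\label{main}
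There is a long exact sequence
\[\cdots\to\Ext_{\R}^{s,t,w}\xrightarrow{j}\left(E_2^h\right)^{s,t,w}\xrightarrow{\varphi}\Ext_{NC}^{s-1,t-1,w}\xrightarrow{\delta}\Ext_{\R}^{s+1,t,w}\to\cdots.\]
Hence, if $\delta$ is extended by zero on $\Ext_{\R}$, then
\[\left(E_2^h\right)^{s,t,w}\cong H\left(\Ext_{\R}^{s,t,w}\oplus\Ext_{NC}^{s-1,t-1,w},\delta\right).\]
\end{thm}

\begin{proof}
Take the long exact sequence of $0\to P\to E_1(B)\to Q\to0$, and replace $H^s(Q)$ with $H^{s-1}(N)$ by means of $\psi$. Let $z$ be a cycle of $N$, with $d_2^{C_2}[z]=[z']$. Lemma \ref{natural} with $r=2$ gives an $x$ such that $\psi[z]=[x]$ and $d_1x=jz'$. So the connecting homomorphism sends $\psi[z]$ to $[jz']=\delta[z]$. This proves the first statement. The second follows because all the groups are $\F$-vector spaces.
\end{proof}

The following theorem describes the differentials on the negative cone. Note that $jz'$ is the positive cone part of $z'$.

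\begin{thm}[{\cite[Thms.~6.3, 6.4]{ma}}]\label{diffs}
Let $z\in(E_1^{C_2})^{s-1,t-1,w}$ satisfy $jz=0$, and suppose that $d_r^{C_2}[z]=[z']$, where $r\ge2$. Assume that $r\ge3$ or that $jz'=0$. Then there is a cycle $x\in(E_1^h)^{s,t,w}$ with $\varphi[x]=[z]$ and with the following properties.
\begin{enumerate}
\item $d_{r-1}^h[x]=[jz']$.
\item If $jz'=0$, then $d_r^h[x]=[x']$ for a permanent cycle $x'\in(E_1^h)^{s+r,t+r-1,w}$ with $\varphi[x']=[z']$. This differential is nontrivial if $d_r^{C_2}[z]$ is.
\end{enumerate}
\end{thm}

\begin{proof}
Take $x$ and $x'$ from Lemma \ref{natural}. Either assumption gives $d_1x=0$. The relations $z\rel x$ and $z'\rel x'$ say that $\varphi[x]=[z]$ and $\varphi[x']=[z']$. The last assertion is Lemma \ref{nonzero} applied to $z'\rel x'$.
\end{proof}

\begin{thm}[{\cite[Thm.~6.5]{ma}}]\label{detect}
Let $z\in(E_1^{C_2})^{s-1,t-1,w}$ satisfy $jz=0$, and suppose that $z$ detects $\hat z\in\pi_{t-s,w}\SC$. Then $j\hat z$ is detected by an element $x\in(E_1^h)^{s,t,w}$ with $\varphi[x]=[z]$.
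\end{thm}

\begin{proof}
Lift $\hat z$ to $\beta\in\pi_*G^{s-1}$ with leading term $z$. Since $jz=0$, we can lift $j\beta$ to $\pi_*B^s$. The leading term $x$ of this lift satisfies $z\rel x$, and it is nonzero on every page by Lemma \ref{nonzero}.
\end{proof}

In \cite{ma}, the last two theorems are stated with an algebraic connecting homomorphism in place of $\psi$. We check that this makes no difference. None of our other proofs depends on this check, which adapts the use of the fill-in axiom in \cite[Prop.~2.3]{br}.

\begin{lem}\label{agree}
The map $\psi$ is the connecting homomorphism of the short exact sequence $0\to Q\xrightarrow{i}E_1(T)\xrightarrow{p}N\to0$.
\end{lem}

\begin{proof}
Let $z\rel x$, witnessed by $\beta\in\pi_nG^{[s-1,s+1)}$. Let $I_l$ be the tower which is $S^{n-1}$ in positions $\le l$ and zero elsewhere. It corepresents $X\mapsto\pi_{n-1}X^l$, so $I_l/I_k$ corepresents $X\mapsto\pi_nX^{[k,l)}$. The relation $z\rel x$ says that the left square of
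\[
\xymatrix{
I_{s+1}/I_{s-1} \ar[r]\ar[d]^{\beta} & I_{s+1}/I_s \ar[r]\ar[d]^{x} & \Sigma(I_s/I_{s-1}) \ar[r]\ar@{-->}[d]^{y} & \Sigma(I_{s+1}/I_{s-1}) \ar[d]^{\Sigma\beta} \\
G \ar[r]^{j} & B \ar[r]^{i} & T \ar[r]^{p} & \Sigma G
}
\]
commutes in the homotopy category of the stable $\infty$-category of towers. The rows are exact triangles, so a fill-in $y\in E_1^{s-1}(T)$ exists. The other two squares say that $d_1y=ix$ and $py=z$.
\end{proof}

\section{The classical and Borel spectral sequences}\label{sec-classical}
In this section, we will use the following special case of Section \ref{sec-lemma}.

\begin{cor}\label{shift}
Suppose that a map of towers $X\to Y$ is zero on $E_1$-terms, that these are $\F$-vector spaces, and that the cofiber has trivial $E_2$-term. Then $\psi$ induces an isomorphism of spectral sequences $E_r^{s-1}(X)\cong E_r^s(Y)$ for $r\ge2$.
\end{cor}

\begin{proof}
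Here $N=E_1(X)$ and $Q=E_1(Y)$, so $\psi$ is an isomorphism of $E_2$-terms by Lemma \ref{comparison}. If it induces an isomorphism of $E_r$-terms, then this commutes with $d_r$ by Lemma \ref{natural}, and so it induces an isomorphism of $E_{r+1}$-terms.
\end{proof}

Let $A^s=\overline{\Hcl}^{\wedge s}$ be the classical Adams tower, and let $\iota:Sp\to Sp^{C_2}$ be inflation. The ring map $\iota\Hcl\to\HC$ is an underlying equivalence. It gives maps of towers $\iota A\to G\to B$, whose composite is the homotopy completion of $\iota A$. Since fixed points preserve colimits, the weight $w$ part of $\iota A$ is the classical Adams tower $X_w\wedge A$ of
\[X_w=\left(S^{-w\sigma}\right)^{C_2}.\]
The weight $w$ part of $\iota A[a^{-1}]$ is $\Phi\iota A=A$.

\begin{lem}\label{inflated}
The map $\iota A[a^{-1}]\to B[a^{-1}]$ is injective on $E_1$-terms and bijective on $E_2$-terms. The cofiber $T'$ of $\iota A\to B$ has $E_2(T')=0$.
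\end{lem}

\begin{proof}
In each weight, $\iota A[a^{-1}]\to G[a^{-1}]$ is the map from $A$ to the $\Phi\HC$-based Adams tower of $\Sph$. Since $\Phi\HC$ is a nonzero $\Hcl$-algebra, both towers are mod $2$ Adams resolutions of $\Sph$, so the map is bijective on $E_2$-terms. It is injective on $E_1$-terms because $\Hcl\to\Phi\HC$ and its smash powers have retractions. Next, $G[a^{-1}]\to B[a^{-1}]$ is injective on $E_1$-terms because $NC$ is $a$-power torsion, and its cokernel $E_1(T)$ is acyclic by Lemma \ref{vanishing}. This proves the first statement. The second follows because $T'\simeq T'[a^{-1}]$.
\end{proof}

Write $E_{r,\textup{cl}}$ for the classical Adams spectral sequence, and let $\PP_{k}^\infty=(S^{k\sigma})_{hC_2}$ be the stunted projective spectrum.

\begin{thm}[{\cite[Thms.~4.1, 4.2]{ma}}]\label{classical}
For $r\ge2$, there are isomorphisms of spectral sequences
\[\left(E_r^h\right)^{s,t,w}\cong\begin{cases}E_{r,\textup{cl}}^{s-1,t-w-1}(X_w), & w>0;\\[3pt] E_{r,\textup{cl}}^{s-1,t-w-1}\left(\PP_{-w}^\infty\right)\oplus E_{r,\textup{cl}}^{s,t-w}(\Sph), & w\le0.\end{cases}\]
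\end{thm}

\begin{proof}
Let $w>0$. The map $\pi_{*,w}\iota\Hcl\to\pi_{*,w}(\iota\Hcl)^h$ factors through $\pi_{*,w}\HC\subset NC$, and is therefore zero. The layers of $\iota A$ are wedges of suspensions of $\iota\Hcl$, so by naturality $\iota A\to B$ is zero on $E_1$-terms in weight $w$. Now apply Lemma \ref{inflated} and Corollary \ref{shift}.

Let $w\le0$, and work in weight $w$. The inclusion $S^0\to S^{-w\sigma}$ splits the isotropy separation sequence $\PP_{-w}^\infty\to X_w\to\Sph$, so that
\[X_w\wedge A\simeq A\vee\left(\PP_{-w}^\infty\wedge A\right).\]
The second summand maps trivially to $B[a^{-1}]$, and $E_1(B)$ has no $a$-torsion. Hence $\PP_{-w}^\infty\wedge A\to B$ is zero on $E_1$-terms. The composite $\PP_{-w}^\infty\wedge A\to B/A$ has cofiber $T'$, so Corollary \ref{shift} gives $E_r^s(B/A)\cong E_r^{s-1}(\PP_{-w}^\infty\wedge A)$.

On the first summand, $A\to B\to B[a^{-1}]$ is the map of Lemma \ref{inflated}. So the sequence $0\to E_1(A)\to E_1(B)\to E_1(B/A)\to0$ is exact, and its long exact sequence is split by $E_2(B)\to E_2(B[a^{-1}])\cong E_2(A)$. Therefore the maps of spectral sequences
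\[E_r(B)\longrightarrow E_r(B/A)\oplus E_r\left(B[a^{-1}]\right)\longleftarrow E_r(B/A)\oplus E_r(A)\]
are isomorphisms for $r=2$, and hence for all $r\ge2$.
\end{proof}

\begin{rmk}
To pass to the notation of \cite[\S4]{ma}, observe as in \cite[Thm.~3.3]{ma} that the weight $w$ part of $B^s$ is $\Map(\PP_w^\infty,A^s)\simeq\varprojlim_k\left(\Sigma\PP_{-k}^{-w-1}\wedge A^s\right)$ by Atiyah duality. Lin's theorem \cite{lin} says that $\SC\to(\SC)^h$ is a $2$-adic equivalence, so $X_w$ is $2$-adically $\Sigma\PP_{-\infty}^{-w-1}$. This change of name is our only use of Lin's theorem.
\end{rmk}

\end{document}
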